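\documentclass[american,prl,preprint]{revtex4}
\usepackage{babel}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{A Causal Diffusion Solution of Optimal Order for Photon Migration in Turbid Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The density of photons from a collimated pulse in an infinite uniform turbid medium is approximated with proven error bounds that are uniform in the phase function, however forward peaked. The Gaussian with the exact central position and half width is shown to have an integrated error of order $l_t/t$, where $l_t$ is the transport mean free path, and the coefficient is found exactly. A closed-form solution is derived that is nonnegative, vanishes outside the light sphere, and has error $O((l_t/t)^2)$. In general, $n$ Legendre moments of the phase function determine the density to order $(l_t/t)^{(n+1)/2}$ and no better. None of the bounds depends on absorption.
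\end{abstract}
\maketitle

Time-resolved measurements in tissue, clouds and other turbid media are interpreted through the Green's function of the radiative transfer equation. For anisotropic scattering this function is available as a continued fraction in the transform domain \cite{boguna}, a spherical harmonics expansion \cite{liemert}, or a series in the number of scattering events \cite{naumov}, all of which need numerical evaluation. Cai, Lax and Alfano computed its cumulants \cite{cai00}. Xu, Cai, Lax and Alfano \cite{xu} obtained the exact center and width of the photon cloud from the underlying random walk and proposed the Gaussian with these parameters as a proper diffusion solution. Causal closed forms include a reshaping of that Gaussian \cite{cai05} and the interpolation formula of Paasschens with its extensions \cite{paasschens}. Their accuracy has been assessed numerically. On the rigorous side, Lindenstrauss and Varj\'u \cite{lv} proved a Gaussian approximation with error of order $1/t$ for random walks of Euclidean motions, for smooth test functions and with constants that depend on the law of a step. Ca\~nizo, Mischler and Tassi \cite{cmt} recently obtained $L^1$ rates up to $t^{-1/2}$ for particular collision operators of BGK and Fokker--Planck type.

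In this Letter the error of the proper diffusion solution is determined exactly, and a closed form is derived whose error is smaller by a full power of time. That form belongs to a sequence of solutions, each of the best order possible for the information it uses about the medium.

The model is that of Ref.~\onlinecite{xu}. A photon leaves the origin along $\hat z$ at time zero with unit speed. It is absorbed at rate $\mu_a$ and scattered at rate $\mu_s$, through an angle $\theta$ drawn from the phase function and a uniform azimuth. Any probability law for $\theta$ is allowed, including singular ones. Absorption is independent of the path, so the photon density is $e^{-\mu_at}N_t$, where $N_t$ is the distribution of the position $\mathbf x(t)$ without absorption. With $P_l$ the Legendre polynomials, put
\begin{equation}
g_l=1-\langle P_l(\cos\theta)\rangle,\quad a_l=\frac{g_l}{g_1},\quad
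\sigma=\frac1{a_2},\quad \tau=\frac1{a_2a_3},\quad \beta=1-\frac{4\sigma}5 .
\end{equation}
The unit of length is $l_t=1/(\mu_sg_1)$. The only hypothesis is $a_2\ge a_*$ for a fixed $a_*>0$. Some such condition is necessary, because a photon in a medium with $a_2=0$ never leaves the $z$ axis. The Henyey--Greenstein function has $a_2=1+g$, so $a_*=1$ covers all $0\le g<1$.

Errors are measured in the total variation norm $\|\cdot\|=\int|\cdot|\,d^3x$, with singular parts such as the ballistic peak counted in full. This norm bounds the error in the fraction of photons in any region, whatever its size and shape. The positive constants $C,c$, which may change from line to line, and those implied by $O(\cdot)$ depend only on $a_*$ and on the order $n$ where one appears. We prove four statements for $t\ge1$.

(i) The Gaussian $G_t$ of Ref.~\onlinecite{xu}, which has the exact mean and covariance, satisfies
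\begin{equation}\label{gausserr}
\|N_t-G_t\|=\frac{\kappa|\beta|}{t}+O(t^{-3/2}),\qquad
\kappa=\sqrt{\frac5\pi}\sum_\pm(5\pm\sqrt{10})^{3/2}e^{-(5\pm\sqrt{10})/2}\approx1.75 .
\end{equation}
Every Gaussian distribution has error at least $c|\beta|/t-Ct^{-2}$.

(ii) The closed form $Q_t$ of Eq.~(\ref{Q}) below is nonnegative and causal (zero for $|\mathbf x|>t$), and
\begin{equation}\label{Qerr}
\|N_t-Q_t\|\le Ct^{-2}.
\end{equation}
It can be adjusted to have the exact normalization, center and widths at every $t>0$ without losing these properties.

(iii) For each $n\ge1$ there is an explicit nonnegative causal density, built from $a_1,\dots,a_n$, with error at most $Ct^{-(n+1)/2}$. No approximation determined by $\mu_s,g_1,\dots,g_n$ has a better order for all media.

(iv) A single diffusion mode, given in Eq.~(\ref{H}), represents $N_t$ with error at most $Ce^{-ct}$.

The proof passes from the statistics of the propagation direction to the Fourier transform of $N_t$, and then to $N_t$ itself. The last step uses a symmetry of the photon path and is what makes the bounds uniform in the phase function.

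We begin with the direction $\mathbf s(t)$. Its generator $L$ multiplies spherical harmonics of degree $l$ by $-a_l$. For $l\ge1$,
\begin{equation}\label{leg}
|P_l(\cos\theta)|\le1-\tfrac12\sin^2\theta,\qquad
P_l(\cos\theta)^2\le\frac2{\pi l\sin\theta}.
\end{equation}
The first inequality is immediate for $l=1$. For $l\ge2$ it follows from Laplace's formula $P_l=\pi^{-1}\int_0^\pi(\cos\theta+i\sin\theta\cos\phi)^ld\phi$ on bounding the modulus of the integrand by its value at $l=2$. The second is Bernstein's inequality \cite{szego}. Since $g_2=\frac32\langle\sin^2\theta\rangle$, we get $a_l\ge a_2/3\ge a_*/3$ for all $l\ge1$. In particular $\sigma$, $\tau$ and $\beta$ are bounded.

Let $\Theta_j$ be the angle between $\mathbf s(j-1)$ and $\mathbf s(j)$ at integer times. These angles are independent, and $\langle\sin^2\Theta_j\rangle=\frac23(1-e^{-a_2})\ge2\delta^2$ with $\delta^2=(1-e^{-a_*})/3$. Thus $\sin\Theta_j\ge\delta$ with probability at least $\delta^2$. By Hoeffding's inequality, the number $m$ of such angles among the first $J$ is at least $\max(3,\delta^2J/2)$ except with probability $Ce^{-cJ}$. Given all the $\Theta_j$, the azimuths are independent and uniform, so $\mathbf s(J)$ has Legendre moments $\prod_jP_l(\cos\Theta_j)$. For such $m$, Eq.~(\ref{leg}) shows that $\mathbf s(J)$ has a density whose squared $L^2$ distance from the uniform one is
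\[
\sum_{l\ge1}(2l+1)\prod_{j\le J}P_l(\cos\Theta_j)^2
\le\Big(1-\frac{\delta^2}2\Big)^{2(m-3)}\sum_{l\ge1}(2l+1)\Big(\frac2{\pi l\delta}\Big)^3\le Ce^{-cJ}.
\]
Writing $\Pi h$ for the average of $h$ over the sphere, we conclude that for every initial direction
\begin{equation}\label{mix}
|\langle h(\mathbf s(t))\rangle-\Pi h|\le Ce^{-ct}\sup|h| .
\end{equation}

The position enters through the operators
\begin{equation}
[T_{\mathbf p}(t)h](\mathbf s_0)=\big\langle e^{\mathbf p\cdot\mathbf x(t)}h(\mathbf s(t))\big\rangle_{\mathbf s(0)=\mathbf s_0},\qquad
T_{\mathbf p}(t)=e^{t(L+\mathbf p\cdot\mathbf s)},
\end{equation}
where $\mathbf p$ is a complex vector. For small $\mathbf p$ we use Nagaev's spectral method \cite{nagaev} on bounded functions with the supremum norm. By Eq.~(\ref{mix}) and $|\mathbf x(t)|\le t$, there are $t_1$ and $k_1$, depending only on $a_*$, such that $T_{\mathbf p}(t_1)$ is within $1/20$ of $\Pi$ for $|\mathbf p|\le k_1$. Where $|\zeta|\ge\frac12$ and $|\zeta-1|\ge\frac14$, the resolvent $(\zeta-\Pi)^{-1}=\Pi/(\zeta-1)+(1-\Pi)/\zeta$ has norm at most 8. The resolvent of $T_{\mathbf p}(t_1)$ therefore has norm at most 14 there.

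Integrating it around $|\zeta-1|=\frac14$ gives a rank-one projection $\Pi_{\mathbf p}$. On the range of $\Pi_{\mathbf p}$ the generator acts as a number $\lambda(\mathbf p)$, with $|e^{\lambda t_1}-1|<\frac14$. Integrating around $|\zeta|=\frac12$ bounds $T_{\mathbf p}(jt_1)(1-\Pi_{\mathbf p})$ by $7\cdot2^{-j}$. Hence
\begin{equation}\label{small}
M(\mathbf p,t)\equiv\langle e^{\mathbf p\cdot\mathbf x(t)}\rangle=A(\mathbf p)e^{\lambda(\mathbf p)t}+O(e^{-ct}),\qquad|\mathbf p|\le k_1,
\end{equation}
where $A=[\Pi_{\mathbf p}1](\hat z)$. Both $A$ and $\lambda$ are analytic and bounded by $C$, with $A(0)=1$ and $\lambda(0)=0$.

To find their Taylor series, take $\mathbf p$ small and real, of length $p$, and write the eigenfunction as $\psi=\sum_l\psi_lP_l(\hat p\cdot\mathbf s)$ with $\psi_0=1$. The generator is symmetric, so $\Pi_{\mathbf p}1=\psi/\Pi(\psi^2)$. The familiar three-term recursion of transport theory \cite{boguna} gives
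\begin{equation}\label{rec}
(\lambda+a_l)\psi_l=p\Big[\frac l{2l-1}\psi_{l-1}+\frac{l+1}{2l+3}\psi_{l+1}\Big],\qquad
A=\frac{\sum_l\psi_lP_l(\hat p\cdot\hat z)}{\sum_l\psi_l^2/(2l+1)} .
\end{equation}
The case $l=0$ reads $\lambda=p\psi_1/3$. By induction on the power of $p$, $\psi_l$ contains only the powers $p^{l+2j}$ with $j\ge0$, and the coefficient of $p^{l+2j}$ is a polynomial in $1/a_1,\dots,1/a_{l+j}$. The leading term is
\begin{equation}\label{lead}
\psi_l=\frac{l!}{(2l-1)!!}\,\frac{p^l}{a_1\cdots a_l}+\cdots .
\end{equation}
Through third order $\psi_1=p-\beta p^3/3$, $\psi_2=2\sigma p^2/3$ and $\psi_3=2\tau p^3/5$. With $q=\mathbf p\cdot\hat z$ and $p^2=\mathbf p\cdot\mathbf p$, it follows that
\begin{align}
\ln(Ae^{\lambda t})={}&q+\frac{t-1-\sigma}3p^2+\Big(\sigma-\frac12\Big)q^2+d_1q^3+d_2qp^2-\frac{\beta t}9p^4\nonumber\\
&+O(|\mathbf p|^4+t|\mathbf p|^6),\label{cum}\\
d_1={}&\tau-\sigma+\tfrac13,\qquad d_2=\tfrac35(\sigma-\tau)-\tfrac13 .\nonumber
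\end{align}
Fix $k_0\le k_1/2$, depending only on $a_*$, so that $\lambda(i\mathbf k)\le-k^2/6$ for real $\mathbf k$ of length $k\le k_0$.

For $k\ge k_0$ we use a modified energy, as in the theory of hypocoercivity \cite{hypo}. Let $|h|\le1$ and $h_t=T_{i\mathbf k}(t)h$. Put $b_l=\sqrt{2l+1}\,\Pi[P_l(\hat k\cdot\mathbf s)h_t]$ and $b_\perp^2=\Pi|h_t-b_0|^2$. Then
\[
\dot b_0=\frac{ikb_1}{\sqrt3},\qquad
\dot b_1=-b_1+ik\Big(\frac{b_0}{\sqrt3}+\frac{2b_2}{\sqrt{15}}\Big),\qquad
\frac d{dt}\Pi|h_t|^2\le-\frac{2a_*}3b_\perp^2 .
\]
For $0<\eta\le k_0$ the quantity $W=\Pi|h_t|^2+(\eta/k)\,\mathrm{Re}(ib_1b_0^*)$ is within a factor two of $\Pi|h_t|^2=|b_0|^2+b_\perp^2$. It obeys
\[
\dot W\le-\frac{2a_*}3b_\perp^2+\eta\Big[-\frac{|b_0|^2}{\sqrt3}+b_\perp^2+(1+k_0^{-1})|b_0|b_\perp\Big].
\]
A small $\eta$, depending only on $a_*$, makes the right side at most $-cW$. So $\Pi|h_t|^2\le Ce^{-ct}$. The Markov property gives $|h_t(\mathbf s_0)|\le\langle|h_{t/2}(\mathbf s(t/2))|\rangle$, and Eq.~(\ref{mix}) then yields
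\begin{equation}\label{large}
\sup|T_{i\mathbf k}(t)h|\le Ce^{-\gamma t},\qquad k\ge k_0 .
\end{equation}
Here $\gamma>0$ depends only on $a_*$, and we take it no larger than the rate in Eq.~(\ref{mix}).

The bound (\ref{large}) does not decay with $k$, and it cannot, since $N_t$ contains a point mass. It does control the distribution down to exponentially small scales. Let $e^{-\gamma t}\le\epsilon^5\le1$, and let $h$ be the indicator of a cap of radius $\epsilon$. Choose a fixed function $\omega\ge0$, at least 1 on the unit ball, whose Fourier transform is bounded and supported in the unit ball. The probability that $\mathbf s(t)$ lies in the cap and $|\mathbf x(t)-\mathbf x'|\le\epsilon$ is at most
\begin{align}
\Big\langle\omega\Big(\frac{\mathbf x(t)-\mathbf x'}\epsilon\Big)h(\mathbf s(t))\Big\rangle
&\le C\epsilon^3\int_{k\le1/\epsilon}\sup|T_{i\mathbf k}(t)h|\,d^3k\nonumber\\
&\le C\epsilon^3(\epsilon^2+e^{-\gamma t})+Ce^{-\gamma t}\le C\epsilon^5 .\label{cell}
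\end{align}
We used Eq.~(\ref{mix}) for $k<k_0$ and Eq.~(\ref{large}) for the rest. The bound holds for every $\mathbf x'$ and every initial state.

Finer scales are handled by a symmetry. If the part of a path after a fixed time is rotated about the line of flight at that time, the law of the path is unchanged. Such rotations are known as pivot moves in polymer physics \cite{pivot}. We integrate by parts in three pivot angles, in the manner of the Malliavin calculus used for sums of independent variables by Bally and Caramellino \cite{bally}.

Let $(\mathbf x_j,\mathbf s_j)$ be the state at time $jt/3$, and let $R_j$ be the rotation by $\phi_j$ about $\mathbf s_j$. Pivoting at times $2t/3$, $t/3$ and $0$ moves the end point to
\[
\mathbf X(\phi_0,\phi_1,\phi_2)=R_0\{\mathbf x_1+R_1[\mathbf x_2-\mathbf x_1+R_2(\mathbf x_3-\mathbf x_2)]\}.
\]
All derivatives of $\mathbf X$ are bounded by $t$. The determinant of the matrix $K=\partial\mathbf X/\partial\phi$ is the value, on the pivoted path, of
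\begin{equation}
\Delta=\det[\hat z\times\mathbf x_3,\ \mathbf s_1\times(\mathbf x_3-\mathbf x_1),\ \mathbf s_2\times(\mathbf x_3-\mathbf x_2)].
\end{equation}
This polynomial has degree five. It is homogeneous cubic in the positions and linear in each of $\mathbf s_1,\mathbf s_2$. It is not identically zero, since it equals 1 when $\mathbf x_3=\mathbf s_1=\hat x$, $\mathbf x_3-\mathbf x_1=\mathbf s_2=\hat y$ and $\mathbf x_3-\mathbf x_2=\hat z$.

We next show that $\Delta$ is rarely small. Set $\epsilon=e^{-\gamma t/15}$ and cover the state space, with bounded overlap, by products of balls and caps of radius $\epsilon$. Apply Eq.~(\ref{cell}) to each third of the path. By the Markov property, the probability of any set of values of $(\mathbf x_j,\mathbf s_j)_{j=1}^3$ is at most $C$ times the measure of its $C\epsilon$-neighborhood. On the neighborhood of the set where $|\Delta|\le\epsilon$ and all $|\mathbf x_j|\le t$, we have $|\Delta|\le Ct^3\epsilon$.

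By the Remez inequality \cite{remez}, the part of a fixed ball where a fixed nonzero polynomial of degree $d$ has modulus below $\epsilon$ has volume $O(\epsilon^{1/d})$. We apply this after scaling the positions by $t$ and, using linearity, thickening the spheres of $\mathbf s_1,\mathbf s_2$ to shells. The result is $\mathrm{Prob}(|\Delta|\le\epsilon)\le Ct^9\epsilon^{1/5}$. The weight $\chi=\Delta^2/(\Delta^2+\epsilon^4)$ therefore satisfies
\begin{equation}\label{chi}
\langle1-\chi\rangle\le\epsilon^2+Ct^9\epsilon^{1/5}.
\end{equation}

Let $F$ be smooth and compactly supported, with $|F|\le1$. The chain rule gives $\Delta\,(\partial_iF)(\mathbf X)=\sum_j(\mathrm{adj}\,K)_{ji}\,\partial F(\mathbf X)/\partial\phi_j$, where adj denotes the adjugate. Average over paths and over uniform pivot angles, and integrate by parts. Periodicity leaves no boundary terms, so
\begin{equation}\label{ibp}
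|\langle\chi\,\partial_iF(\mathbf x(t))\rangle|
=\Big|\Big\langle F(\mathbf X)\sum_j\frac\partial{\partial\phi_j}\frac{(\mathrm{adj}\,K)_{ji}\,\Delta}{\Delta^2+\epsilon^4}\Big\rangle\Big|\le Ct^5\epsilon^{-4}.
\end{equation}
The same bound holds for translates of $F$. By Eqs.~(\ref{chi}) and (\ref{ibp}), a translation by at most $\epsilon^5$ changes $N_t$ by at most $Ct^5\epsilon+Ct^9\epsilon^{1/5}$ in norm. If $\tilde N_t$ is the convolution of $N_t$ with the uniform distribution on a ball of radius $\epsilon^5$, then $\|N_t-\tilde N_t\|\le Ce^{-ct}$.

The Fourier transform can now be inverted. The transform of that uniform distribution is within $k\epsilon^5$ of 1, and its $L^2$ norm is $C\epsilon^{-15/2}=Ce^{\gamma t/2}$. By Eqs.~(\ref{small}) and (\ref{large}) and Plancherel's theorem, $\tilde N_t$ is within $Ce^{-ct}$ in $L^2$ of
\begin{equation}\label{H}
H_t(\mathbf x)=\int_{k\le k_0}\frac{d^3k}{(2\pi)^3}\,A(i\mathbf k)\,e^{\lambda(i\mathbf k)t-i\mathbf k\cdot\mathbf x}.
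\end{equation}
On the ball $|\mathbf x|\le t$, which carries all of $N_t$, the $L^1$ norm is at most $Ct^{3/2}$ times the $L^2$ norm. Setting $H_t$ to zero outside this ball gives $\|N_t-H_t\|\le Ce^{-ct}$, which is statement (iv).

The other statements follow by expanding $H_t$. It suffices to treat $t$ beyond a constant, since all the norms involved are bounded for smaller $t\ge1$. Put $w=t^{-1/2}$ and $\mathbf k=\sqrt{3/2}\,w\bm\xi$, and write $Ae^{\lambda t}=e^{-\xi^2/2}B(w,\bm\xi)$. The function $B$ is analytic and bounded on the disk $|w|\le c(1+\xi)^{-2}$, and its Taylor coefficients are polynomials in $\bm\xi$. For $\xi\le t^{1/8}$, Cauchy's estimate bounds the remainder after $w^J$ by $Cw^{J+1}(1+\xi)^{2J+2}$. Larger $\xi$ contribute less than any power of $1/t$, because $|Ae^{\lambda t}|\le Ce^{-\xi^2/4}$ for $k\le k_0$.

The remainder thus has $L^2$ norm $O(t^{-3/4-(J+1)/2})$ in space, and $L^1$ norm $O(t^{3/4-(J+1)/2})$. Take $J=n+2$ and then discard the last two terms. This gives the Edgeworth expansion
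\begin{equation}\label{edge}
\Big\|N_t-\Phi_t\Big[1+\sum_{j=1}^nt^{-j/2}E_j(\mathbf y)\Big]\Big\|\le Ct^{-(n+1)/2},
\end{equation}
where $\mathbf y=(3/2t)^{1/2}\mathbf x$ and $\Phi_t=(3/4\pi t)^{3/2}e^{-y^2/2}$. The polynomial $E_j$ is obtained from the coefficient of $w^j$ in $B$ by replacing $i\bm\xi$ with $-\nabla_y$, acting on $e^{-y^2/2}$, and multiplying by $e^{y^2/2}$.

The part of $A$ of degree $j$ involves only $a_1,\dots,a_j$, with $a_j$ entering through Eq.~(\ref{lead}) alone. For $i\ge2$ the coefficient of $p^{2i}$ in $\lambda$ involves only $a_1,\dots,a_i$ and first appears in $E_{2i-2}$. Hence $E_j$ depends only on $a_1,\dots,a_j$. Now set the approximation in Eq.~(\ref{edge}) to zero where it is negative or where $|\mathbf x|>t$. This can only bring it closer to $N_t$, and it gives the density in statement (iii).

To see that the order is optimal, take a continuous, strictly positive phase function and add a small multiple of $P_{n+1}(\cos\theta)$. The two media share $\mu_s,g_1,\dots,g_n$ but differ in $a_{n+1}$. A homogeneous harmonic polynomial $V$ obeys $V(-\nabla_y)e^{-y^2/2}=V(\mathbf y)e^{-y^2/2}$. By Eq.~(\ref{lead}), the two polynomials $E_{n+1}$ therefore differ by a nonzero multiple of $y^{n+1}P_{n+1}(y_3/y)$. For $n=1$ the change in $\beta$ adds a radial polynomial, which cannot cancel this term. Equation~(\ref{edge}) at order $n+1$ shows that the distance between the two distributions is asymptotic to a positive multiple of $t^{-(n+1)/2}$. A common approximation misses one of them by at least half that distance, which completes (iii). This is a sharp quantitative form, for a pulse in an infinite medium, of the similarity relations of Wyman, Patterson and Wilson \cite{wyman}.

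We now take $n=3$. Differentiating Eq.~(\ref{small}) at $\mathbf p=0$, with Cauchy's estimate for the remainder, shows that $G_t$ has center $\hat z$ and variances
\begin{equation}\label{var}
2D_{xx}t=2D_{yy}t=\tfrac23(t-1-\sigma),\qquad2D_{zz}t=\tfrac23(t+2\sigma-\tfrac52),
\end{equation}
up to $O(e^{-ct})$, in agreement with Ref.~\onlinecite{xu}. By Eq.~(\ref{cum}), the transform of
\begin{equation}\label{Gt}
\tilde G_t=\Big[1-\frac{\beta t}9\nabla^4-d_1\partial_z^3-d_2\partial_z\nabla^2\Big]G_t\equiv(1+\mathcal R)G_t
\end{equation}
has the same expansion through $w^3$ as $Ae^{\lambda t}$.

Each explicit density from here on is bounded by $Ct^{-3/2}e^{-cy^2}$ for large $t$. For $y\le t^{1/8}$, Taylor's theorem expands its ratio to $\Phi_t$ through $t^{-3/2}$ with remainder at most $Ct^{-2}(1+y)^C$. Two such densities with the same expansion differ by $O(t^{-2})$ in norm, even with a weight $1+y^2$. It is therefore enough to compare expansions at fixed $\mathbf y$, and we write $\simeq$ for equality through $t^{-3/2}$. In particular $\|N_t-\tilde G_t\|=O(t^{-2})$. With $\mathbf Y=(3/2t)^{1/2}(\mathbf x-\hat z)$,
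\begin{equation}\label{R}
\mathcal R\simeq-\frac\beta{4t}(Y^4-10Y^2+15)+\Big(\frac3{2t}\Big)^{3/2}Y_3\big[d_1(Y_3^2-3)+d_2(Y^2-5)\big].
\end{equation}

The error of $G_t$ is thus $|\beta|/4t$ times the mean of $|Y^4-10Y^2+15|$ for a standard normal vector, up to $O(t^{-3/2})$. The polynomial changes sign at $Y^2=5\pm\sqrt{10}$. Its Gaussian integral over a ball of radius $Y$ is $(2/\pi)^{1/2}Y^3(5-Y^2)e^{-Y^2/2}$. Adding the three regions gives Eq.~(\ref{gausserr}).

For an arbitrary Gaussian, take $\mathbf k=(3/2t)^{1/2}\hat x$. Equations~(\ref{small}) and (\ref{cum}) give
\[
\ln|M(2i\mathbf k,t)|-4\ln|M(i\mathbf k,t)|=-3\beta/t+O(t^{-2}),
\]
with both moduli bounded away from zero. The same combination vanishes for every Gaussian distribution. Since two Fourier transforms differ by no more than the distance between the distributions, this completes (i).

A better solution is obtained by moving the correction into the exponent. Let $v=|\mathbf x|/t$ and $u=z/t$, both of order $t^{-1/2}$ at fixed $\mathbf y$. Equations~(\ref{var}) and (\ref{R}), with $3d_1+5d_2=-\frac23$, give
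\begin{align*}
\ln\frac{G_t}{\Phi_t}&\simeq\frac32u+\frac3{2t}-\frac34(1+\sigma)v^2+\frac98(2\sigma-1)u^2+\Big(\frac{15}4-3\sigma\Big)\frac ut,\\
\mathcal R&\simeq-\frac{9\beta}{16}tv^4+\frac{15\beta}4\Big(v^2-\frac{1+2u}t\Big)+\frac{9\beta}4uv^2+\frac{27}8(d_1u^3+d_2uv^2)+\frac{3u}{2t}.
\end{align*}
Also $1+\mathcal R\simeq e^{\mathcal R}$. The Gaussian exponent $-\frac34tv^2$ and the quartic term are the first two terms of $-tI(v)$, where
\begin{equation}\label{I}
I(v)=\frac3{4\alpha}\big[1-(1-v^2)^\alpha\big],\qquad\alpha=1-\frac{3\beta}2=\frac{6g_1}{5g_2}-\frac12 ,
\end{equation}
and $I=-\frac34\ln(1-v^2)$ if $\alpha=0$. Collecting the other terms, we define
\begin{align}
Q_t(\mathbf x)=\Big(\frac3{4\pi t}\Big)^{3/2}\exp\Big[&-tI(v)+\frac32u+\Big(3\sigma-\frac94\Big)\frac{1+u}t\nonumber\\
&+\Big(3-\frac{15}4\sigma\Big)v^2+\frac98(2\sigma-1)u^2\nonumber\\
&+\frac98(1-3\sigma+3\tau)u^3+\frac9{40}(5+\sigma-9\tau)uv^2\Big]\label{Q}
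\end{align}
for $v<1$, and $Q_t=0$ otherwise. For the Henyey--Greenstein function $\sigma=1/(1+g)$ and $\tau=\sigma/(1+g+g^2)$.

Since $I'(v)=\frac32v(1-v^2)^{\alpha-1}$, we have $I(v)\ge cv^2$, and the remaining terms in the exponent are bounded. So $Q_t$ has the required Gaussian bound. By construction its expansion agrees with that of $\tilde G_t$, which proves Eq.~(\ref{Qerr}). By (iii), no formula using only $\mu_s,g_1,g_2,g_3$ has a better order.

To impose the exact center and widths, let $\mathbf U=(1,y_3,y_3^2,y^2)$ and replace $Q_t$ by $Q_te^{\bm\nu\cdot\mathbf U}$, where $\bm\nu$ minimizes the strictly convex function
\begin{equation}
\Psi(\bm\nu)=\int Q_te^{\bm\nu\cdot\mathbf U}d^3x-\bm\nu\cdot\langle\mathbf U\rangle .
\end{equation}
The averages $\langle\mathbf U\rangle$ under $N_t$ are the exact moments of Ref.~\onlinecite{xu}. At the minimum, by axial symmetry, all moments through second order match.

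The minimum exists for every $t>0$. Indeed, three scatterings through angles other than $0$ and $\pi$ give four directions that are almost surely affinely independent, with flight times uniform on a simplex. So part of $N_t$ has a density. For $\bm\nu\ne0$ it follows that either $\bm\nu\cdot\mathbf U>0$ somewhere inside the light sphere, or $\bm\nu\cdot\langle\mathbf U\rangle<0$. In both cases $\Psi\to\infty$ along the ray through $\bm\nu$.

By Eq.~(\ref{Gt}), $\tilde G_t$ has the exact moments through second order, so $\nabla\Psi(0)=O(t^{-2})$. For large $t$ and $|\bm\nu|\le1$ the Hessian of $\Psi$ is at least $c$, because $Q_t\ge\Phi_t/2$ for $y\le1$. Hence the minimizer is $O(t^{-2})$. By the Gaussian bound on $Q_t$, the adjustment changes it by $O(t^{-2})$ in norm. This completes (ii).

Two earlier formulas can be compared with Eq.~(\ref{Q}). Its average over incident directions is, through $t^{-3/2}$,
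\[
\Phi_t\Big[1+\frac{12\sigma-9}{4t}+3(1-\sigma)v^2-\frac{9\beta}{16}tv^4\Big].
\]
In the small-angle limit $\sigma\to\frac13$ the bracket becomes $1-5/(4t)+2v^2-\frac{33}{80}tv^4$, which is the expansion of Daniels for the wormlike chain \cite{daniels}. The form of Eq.~(\ref{I}) is borrowed from the late-time exponent of Paasschens \cite{paasschens}, which corresponds to $\alpha=\frac34$. The transport equation requires $\alpha=\frac7{10}$ for isotropic scattering and $\alpha\to\frac1{10}$ for the Henyey--Greenstein function as $g\to1$. With any other value the quartic term is wrong, and an error of order $1/t$ remains.

Absorption multiplies both the true density and each approximation by $e^{-\mu_at}$. All four statements therefore hold for any $\mu_a$, with errors measured relative to the number of surviving photons.

The bounds concern the density integrated over directions, in an infinite medium without interference. They do not give pointwise relative accuracy for the few photons near the light front. Apart from $\kappa$, the constants have not been evaluated, so the results fix the order of the error in $l_t/t$ but not the time at which $Q_t$ first becomes more accurate than $G_t$.

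In summary, the Gaussian with the exact center and width has a leading error of about $1.75\,|1-4g_1/5g_2|\,l_t/t$. The nonnegative causal solution (\ref{Q}) lowers this to order $(l_t/t)^2$ using one more moment of the phase function. Each further moment gains exactly half a power of $l_t/t$, with bounds that remain uniform as the scattering becomes forward peaked.

\begin{thebibliography}{99}
\bibitem{boguna} M. Bogu\~n\'a, J. M. Porr\`a, and J. Masoliver, Phys. Rev. E \textbf{61}, 6248 (2000).
\bibitem{liemert} A. Liemert and A. Kienle, Biomed. Opt. Express \textbf{3}, 543 (2012); Phys. Rev. E \textbf{86}, 036603 (2012).
\bibitem{naumov} V. Allakhverdian and D. V. Naumov, arXiv:2401.15698.
\bibitem{cai00} W. Cai, M. Lax, and R. R. Alfano, Phys. Rev. E \textbf{61}, 3871 (2000); J. Phys. Chem. B \textbf{104}, 3996 (2000).
\bibitem{xu} M. Xu, W. Cai, M. Lax, and R. R. Alfano, \emph{Stochastic View of Photon Migration in Turbid Media}, arXiv preprint (January 2004).
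\bibitem{cai05} W. Cai, M. Xu, and R. R. Alfano, Phys. Rev. E \textbf{71}, 041202 (2005).
\bibitem{paasschens} J. C. J. Paasschens, Phys. Rev. E \textbf{56}, 1135 (1997); F. Martelli \emph{et al.}, Opt. Express \textbf{15}, 18168 (2007); S. I. Heizler, M. Krief, and M. Assaf, arXiv:2401.01726.
\bibitem{lv} E. Lindenstrauss and P. P. Varj\'u, Duke Math. J. \textbf{165}, 1061 (2016), arXiv:1405.4426.
\bibitem{cmt} J. A. Ca\~nizo, S. Mischler, and N. Tassi, arXiv:2605.24685.
\bibitem{szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed. (American Mathematical Society, Providence, 1975), Theorem 7.3.3.
\bibitem{nagaev} S. V. Nagaev, Theory Probab. Appl. \textbf{2}, 378 (1957). For Edgeworth expansions by this method, see also I. Kontoyiannis and S. P. Meyn, Ann. Appl. Probab. \textbf{13}, 304 (2003).
\bibitem{hypo} E. Bouin, J. Dolbeault, S. Mischler, C. Mouhot, and C. Schmeiser, Pure Appl. Anal. \textbf{2}, 203 (2020).
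\bibitem{pivot} N. Madras and A. D. Sokal, J. Stat. Phys. \textbf{50}, 109 (1988).
\bibitem{bally} V. Bally and L. Caramellino, Bernoulli \textbf{22}, 2442 (2016).
\bibitem{remez} Yu. A. Brudnyi and M. I. Ganzburg, Math. USSR Izv. \textbf{7}, 345 (1973).
\bibitem{wyman} D. R. Wyman, M. S. Patterson, and B. C. Wilson, J. Comput. Phys. \textbf{81}, 137 (1989).
\bibitem{daniels} H. E. Daniels, Proc. R. Soc. Edinburgh A \textbf{63}, 290 (1952). Higher terms for this limit were given by W. Gobush, H. Yamakawa, W. H. Stockmayer, and W. S. Magee, J. Chem. Phys. \textbf{57}, 2839 (1972).
\end{thebibliography}

\end{document}
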